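\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cl}{\mathbb{C}_\ell}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title{A short proof of Litt's finiteness theorem for arithmetic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a curve over a finitely generated field in which $\ell$ is invertible. Litt's finiteness theorem says that only finitely many semisimple arithmetic $\Cl$-representations of the geometric fundamental group of $X$ are congruent modulo $\ell^c$ to a given residual representation. We give a short proof, using linear algebra in a completed group ring and a countability argument. The one deep input is Lafforgue's theorem that Frobenius traces are algebraic numbers. No pseudorepresentations, rigid spaces, $\ell$-adic interpolation or weight arguments are needed. We also observe that, in rank at least $\ell$, the congruence must in general be imposed on characteristic polynomials rather than on traces.
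\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This note gives a simpler proof of the main theorem of \cite{litt2}, a function field analogue of the finiteness conjectures of Shafarevich and Fontaine--Mazur. Apart from Grothendieck's results on fundamental groups of curves, class field theory, Chebotarev's theorem and one consequence of Lafforgue's work, the argument uses only textbook algebra. References to \cite{litt2} are to the arXiv version of September 2018.

\subsection{Main results}
Fix a finitely generated field $k$, a prime $\ell\neq\operatorname{char}(k)$, and a curve $X/k$. Curves are always smooth, separated and geometrically connected. Fundamental groups are \'etale, and basepoints are omitted. Representations are continuous unless we say otherwise, and are counted up to isomorphism.

Let $\Cl$ be the completion of $\overline{\Q_\ell}$, with $|\ell|=\ell^{-1}$ and valuation ring $\sO$. Write $\sO/\ell^c$ for the quotient by the ideal $\{a:|a|\le\ell^{-c}\}$. For $0<c\le1$, Teichm\"uller lifts make this ring an $\overline{\F}_\ell$-algebra. Let $\ch(\rho)$ be the function sending $g$ to the characteristic polynomial of $\rho(g)$.

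\begin{defn}[\cite{litt2}]
A $\Cl$-representation of $\pi_1(X_{\bar k})$ is \emph{arithmetic} if, for some finite extension $k'/k$, it is a subquotient of the restriction of a finite-dimensional $\Cl$-representation of $\pi_1(X_{k'})$.
\end{defn}

\begin{theorem}\label{main}
Fix $0<c\le1$ and a representation $\bar\rho:\pi_1(X_{\bar k})\to GL_n(\F_{\ell^r})$.
\begin{enumerate}
\item Only finitely many semisimple arithmetic representations $\rho:\pi_1(X_{\bar k})\to GL_n(\Cl)$ satisfy
$$\ch(\rho)\equiv\ch(\bar\rho)\bmod\ell^c.$$
\item Suppose that each irreducible constituent of $\bar\rho\otimes\overline{\F}_\ell$ has multiplicity less than $\ell$, as happens if $n<\ell$ or if $\bar\rho$ is absolutely irreducible. Then only finitely many such $\rho$ satisfy
$$\Tr(\rho)\equiv\Tr(\bar\rho)\bmod\ell^c.$$
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{litt2} the theorem is worded as (2), with no hypothesis on multiplicities. In that form it is false. Take $X=\mathbb{G}_m$ and $\bar\rho$ trivial of rank $n\ge\ell$. For each of the infinitely many Kummer characters $\chi$ of $\ell$-power order, the representation
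$$\chi^{\oplus\ell}\oplus\mathbf{1}^{\oplus(n-\ell)}$$
is semisimple, arithmetic and residually trivial, and its trace is $\ell\chi+n-\ell\equiv n\bmod\ell$. The proof in \cite{litt2} needs the congruence to cut out an affinoid, which the trace condition fails to do here. Part (1) is the corrected statement, with no restriction on $n$, $\ell$ or $\bar\rho$. Part (2) recovers the original wording when the multiplicities rule out this kind of example. We have not compared the wording in the journal version, and claim no priority for the correction.
\end{remark}

The correction does not affect Litt's principal application.

\begin{corollary}[Litt]\label{cor}
Let $L/\Q_\ell$ be finite. There are only finitely many tame semisimple arithmetic representations $\pi_1(X_{\bar k})\to GL_n(L)$. (In characteristic zero, tameness is automatic.)
\end{corollary}

\subsection{Overview of the proof}
After passing to a cover and specializing, we are dealing with representations of a pro-$\ell$ group $P$ that are periodic under a Frobenius automorphism $\psi$. We must bound the periods, and then count the fixed representations.

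For the first task, let $\fm$ be the maximal ideal of $\Z_\ell[[P]]$. The congruence implies that a single power $\fm^N$ acts by zero modulo $\ell^2$ in all the representations considered (Lemma \ref{nilpotence}). Replace $\psi$ by a power that is trivial on the finite ring $\Z_\ell[[P]]/\fm^{N+1}$. An orbit of length $t$ then produces a primitive $t$-th root of unity congruent to $1$ modulo $\ell^2$, so $t=1$ (Proposition \ref{descent}). Thus everything descends to one curve over one finite field.

For the second task, note that the descended representations lie in finitely many families, each parametrized by a quotient domain of a power series ring over $\Z_\ell$. A family has only countably many Frobenius traces, so some $\overline{\Q_\ell}$-point preserves all algebraic independence among them. By Lafforgue's theorem the traces at that point are algebraic numbers. Hence they were algebraic in the family, which therefore has only finitely many members (Proposition \ref{finite}).

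\subsection{Comparison to previous work}
The only earlier proof we know is Litt's. We keep its division into the two tasks above, its reduction to finite fields, and its use of an intertwining operator to descend a representation. Both tasks are carried out differently.

To bound the periods, Litt proves a uniform local dynamical Mordell--Lang theorem from Poonen's interpolation of iterates \cite{poonen}, and applies it to an affinoid in Chenevier's space of pseudorepresentations \cite{chenevier}. Section \ref{periods} replaces all of this. Its root of unity argument is that of Minkowski's lemma on torsion in congruence subgroups, and the decay of iterated differences also drives Poonen's proof. The Galois action on $\Z_\ell[[P]]$ was used to study arithmetic representations in \cite{litt1} and by Kadets and Litt \cite{kadets-litt}. They prove that semisimple arithmetic representations sufficiently close to the trivial one are trivial.

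To count fixed points, Litt combines Lafforgue's purity theorem with Weil II to prove infinitesimal rigidity. He deduces that arithmetic $\Cl$-representations are defined over $\overline{\Q_\ell}$, and then argues that an infinite fixed locus would contain a non-classical point. Proposition \ref{finite} replaces these three steps. It still depends on Lafforgue's work, but only through the algebraicity of traces.

Two stronger theorems are close to Proposition \ref{finite}, and we use neither. For $\overline{\Q_\ell}$-coefficients the proposition follows from Deligne's finiteness theorem \cite[Theorem 2.1]{esnault-kerz}, which for curves rests on the finite-dimensionality of spaces of cusp forms. Litt suggested combining that theorem with his dynamical results. Deligne's argument in higher dimension, like ours, ends by counting irreducible components. Secondly, the work of de Jong \cite{dejong} and Gaitsgory \cite{gaitsgory} gives, under further hypotheses, finiteness over $\Z_\ell$ of deformation rings with fixed determinant.

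\section{Preliminaries}
\subsection{Results from arithmetic geometry}
Write $\pi_1^\ell$ for the maximal pro-$\ell$ quotient of $\pi_1$. For a curve over an algebraically closed field of characteristic different from $\ell$, both $\pi_1^\ell$ and the tame fundamental group are topologically finitely generated \cite[XIII, 2.12]{sga1}.

\begin{theorem}[Grothendieck]\label{specialization}
Let $Y/k$ be a curve. After a finite extension of $k$, there are a curve $C/\F_q$ with $\ell\nmid q$, an element $\sigma\in G_k=\operatorname{Aut}(\bar k/k)$, and an isomorphism
$$\pi_1^\ell(Y_{\bar k})\simeq\pi_1^\ell(C_{\overline{\F}_q})$$
that matches the outer action of $\sigma$ with that of Frobenius.
\end{theorem}
\begin{proof}
Extend $k$ so that $Y$ is the complement of finitely many rational points in a smooth projective curve. Spread this out to a smooth projective curve with disjoint sections, over a normal finitely generated $\Z[1/\ell]$-algebra with fraction field $k$. Let $C$ be the complement of the sections in a closed fibre, and choose a prime above the closed point in the integral closure of the base in $\bar k$. The specialization map at this prime is an isomorphism on $\pi_1^\ell$ (\cite[XIII, \S2]{sga1}, \cite[Theorem A.10]{lieblich-olsson}). By functoriality it is equivariant for the decomposition group. Take $\sigma$ in that group lifting Frobenius.
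\end{proof}

Let $C/\F_q$ be a curve with $\ell\nmid q$, and let $F\in\pi_1(C)$ lift the Frobenius of $\F_q$, so that
$$\pi_1(C)=\pi_1(C_{\overline{\F}_q})\rtimes F^{\widehat{\Z}}.$$
Choose a Frobenius element $\Frob_v\in\pi_1(C)$ for each of the countably many closed points $v$. By Chebotarev's theorem, the conjugates of these elements are dense in $\pi_1(C)$ \cite[Theorem 7]{serre}.

\begin{theorem}[Lafforgue]\label{lafforgue}
Let $L/\Q_\ell$ be finite, and let $\tau:\pi_1(C)\to GL_m(L)$ be absolutely irreducible with $\det\tau(F)=1$. Then every $\Tr\tau(\Frob_v)$ is algebraic over $\Q$.
\end{theorem}
\begin{proof}
By class field theory, $\det\tau$ has finite order on $\pi_1(C_{\overline{\F}_q})$ \cite[1.3.1, 1.3.4]{weil2}. As it kills $F$, it has finite order. For irreducible representations with determinant of finite order, the assertion is part of \cite[Th\'eor\`eme VII.6]{lafforgue}.
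\end{proof}

\subsection{Lattices and group rings}
\begin{lemma}\label{lattice}
Let $\tau:G\to GL_m(\Cl)$ be a representation of a profinite group.
\begin{enumerate}
\item Some conjugate of $\tau$ takes values in $GL_m(\sO)$.
\item If $G$ is pro-$\ell$ and $\gamma_1,\dots,\gamma_d\in G$, the conjugate may be chosen so that all entries of all $\tau(\gamma_i)-1$ have absolute value less than $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The stabilizer of $\sO^m$ in $G$ is open, so $\sO^m$ has finitely many translates. Their sum is $G$-stable, finitely generated and torsion-free, hence free. This gives (1).

In (2), the image of $G$ in $GL_m(\overline{\F}_\ell)$ is a finite $\ell$-group, so we may take it to be upper unitriangular. Conjugating by $\operatorname{diag}(1,a,\dots,a^{m-1})$ multiplies the $(i,j)$ entry by $a^{j-i}$. Take $|a|<1$ sufficiently close to $1$.
\end{proof}

Let $P$ be a pro-$\ell$ group with topological generators $g_1,\dots,g_d$. Put
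$$A=\Z_\ell[[P]],\qquad\fm=\ker(A\to\F_\ell).$$
A representation $P\to GL_n(\sO)$ has finite image modulo each power of $\ell$, so it extends to a ring homomorphism $A\to M_n(\sO)$.

The left ideal generated by $u_0=\ell$ and the $u_i=g_i-1$ is compact and dense in $\fm$, hence equal to $\fm$. It follows that $\fm^j$ is generated as a left ideal by the monomials of degree $j$ in $u_0,\dots,u_d$, and that $A/\fm^j$ is finite.

\section{Bounding the periods}\label{periods}
\subsection{Uniform nilpotence}
Let $\bar\rho$ and $c$ be as in Theorem \ref{main}. Put $H=\ker\bar\rho$, and let $P$ be the maximal pro-$\ell$ quotient of $H$. It is topologically finitely generated, since $H$ is the fundamental group of a cover of $X_{\bar k}$.

Let $\Sigma$ be the set of all representations $\pi_1(X_{\bar k})\to GL_n(\sO)$ satisfying the congruence in part (1) of the theorem or, under the hypothesis on multiplicities, the one in part (2).

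\begin{lemma}\label{nilpotence}
For every $\rho\in\Sigma$, the restriction $\rho|_H$ factors through $P$. There is an integer $N\ge1$ such that
$$\rho(\fm^N)\subset\ell^2M_n(\sO)\quad\text{for all }\rho\in\Sigma.$$
\end{lemma}
\begin{proof}
We treat all $\rho$ at once. Let $Q=\prod_{\rho\in\Sigma}\sO/\ell^c$, and let $\rho_Q:\pi_1(X_{\bar k})\to GL_n(Q)$ be the product representation, with no topology. Given a prime ideal $\mathfrak p\subset Q$, let $K$ be an algebraic closure of the fraction field of $Q/\mathfrak p$, and let $\rho_K$ be the resulting representation over $K$.

Every element of $H$ acts unipotently in $\rho_K$. In case (1) this is immediate. In case (2), $\rho_K$ and $\bar\rho\otimes K$ have the same trace. Distinct irreducible characters are linearly independent, so each irreducible representation has the same multiplicity in the two, modulo $\ell$. The multiplicities in $\bar\rho\otimes K$ are less than $\ell$, so those in $\rho_K$ are at least as large. As the ranks agree, the semisimplifications agree, and the claim follows.

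By Kolchin's theorem, $\rho_K(H)$ is unitriangular in some basis. Hence for any $h_1,\dots,h_n\in H$, the entries of
$$(\rho_Q(h_1)-1)\cdots(\rho_Q(h_n)-1)$$
lie in every prime ideal of $Q$. They are therefore nilpotent.

In particular, for $\rho\in\Sigma$ and $h\in H$, the matrix $\rho(h)-1$ is nilpotent modulo $\ell^c$, and so modulo every $\ell^j$. The finite image of $H$ in $GL_n(\sO/\ell^j)$ is thus an $\ell$-group. So $\rho|_H$ factors through $P$, and we obtain a ring homomorphism $\rho_Q:A\to M_n(Q)$.

There are finitely many monomials $w$ of degree $n$ in $u_0,\dots,u_d$. The entries of each $\rho_Q(w)$ are nilpotent (and zero if $w$ involves $u_0$), so together they generate an ideal $J$ with $J^e=0$ for some $e\ge1$. Then $\rho_Q(\fm^{ne})=0$. Take $N=ne\lceil2/c\rceil$.
\end{proof}

\subsection{Periodic representations are fixed}
\begin{prop}\label{descent}
Let $\psi$ be a continuous automorphism of $P$ acting trivially on $A/\fm^{N+1}$. Let $\rho\in\Sigma$, and let $\tau:P\to GL_m(\Cl)$ be an irreducible subrepresentation of $\rho|_H$ with $\tau\circ\psi^t\simeq\tau$ for some $t\ge1$. Then there is $T\in SL_m(\Cl)$ such that
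$$\tau(\psi g)=T\tau(g)T^{-1}\ \text{ for all }g\in P,\qquad(T-1)^j\to0\ \text{ as }j\to\infty.$$
\end{prop}
\begin{proof}
The operator $\Delta=\psi-1$ maps $A$ into $\fm^{N+1}$ and satisfies
$$\Delta(ab)=\Delta(a)\psi(b)+a\Delta(b).$$
By induction, $\Delta(\fm^i)\subset\fm^{i+N}$ for all $i\ge0$. Hence $\Delta^j(A)\subset\fm^{Nj}$, and Lemma \ref{nilpotence} gives
\begin{equation}\label{decay}
\tau(\Delta^jg)=O(\ell^{-2j})\quad\text{as }j\to\infty,\text{ for each }g\in P,
\end{equation}
where size is measured in any norm on $M_m(\Cl)$.

Take $t$ minimal, and choose $S$ with $\tau(\psi^tg)=S\tau(g)S^{-1}$ for all $g$. The representations $\tau\circ\psi^i$ for $0\le i<t$ are irreducible and pairwise non-isomorphic. By the density theorem, the elements
$$\theta(g)=\bigl(\tau(g),\tau(\psi g),\dots,\tau(\psi^{t-1}g)\bigr),\qquad g\in P,$$
span $B=M_m(\Cl)^t$. We have $\theta\circ\psi=\beta\circ\theta$, where $\beta$ is the linear map
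$$\beta(b_0,\dots,b_{t-1})=(b_1,\dots,b_{t-1},Sb_0S^{-1}).$$
So \eqref{decay} gives $(\beta-1)^jb=O(\ell^{-2j})$ for every $b\in B$. Therefore every eigenvalue $\lambda$ of $\beta$ satisfies $|\lambda-1|\le\ell^{-2}$.

A primitive $t$-th root of unity $\zeta$ is an eigenvalue, with eigenvector $(1,\zeta,\dots,\zeta^{t-1})$. But a root of unity $\zeta\ne1$ has $|\zeta-1|\ge\ell^{-1}$. Hence $t=1$.

Now $\beta$ is conjugation by $S$, and its eigenvalues are the ratios of those of $S$. Scale $S$ so that one of its eigenvalues is $1$. Then all of them lie in the divisible group $U=\{\lambda:|\lambda-1|<1\}$. Choose $\mu\in U$ with $\mu^m=\det S$, and put $T=\mu^{-1}S$. Then $\det T=1$, and the eigenvalues of $T-1$ have absolute value less than $1$.
\end{proof}

\section{Finiteness}
\subsection{Representations over a fixed finite field}
We first record a standard fact on the existence of very general points.

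\begin{lemma}\label{general}
Let $D$ be a domain of characteristic zero which is a quotient of a power series ring over $\Z_\ell$ in finitely many variables. Let $D'\subset D$ be a countable subring. Then there are a finite extension $L/\Q_\ell$ and a continuous $\Z_\ell$-algebra homomorphism $s:D\to\sO_L$ that is injective on $D'$.
\end{lemma}
\begin{proof}
By Cohen's structure theorem \cite[Theorem 29.4]{matsumura}, $D$ is finite over a subring $D_0=\Z_\ell[[y_1,\dots,y_e]]$. Each nonzero $f\in D'$ divides a nonzero element $f_0\in D_0$, namely the constant term of an integral equation of least degree.

Each $f_0$ is divisible by only finitely many of the uncountably many primes $y_e-a$ with $a\in\ell\Z_\ell$. So some substitution $y_e\mapsto a$ kills no $f_0$. Repeating this for each variable, we obtain $s_0:D_0\to\Z_\ell$ killing no $f_0$.

Let $\mathfrak q\subset D$ be a prime lying over $\ker s_0$. Then $\mathfrak q\cap D'=0$, and $D/\mathfrak q$ is a domain finite over $\Z_\ell$. Let $L$ be its fraction field. The map $s:D\to D/\mathfrak q\subset\sO_L$ is local, hence continuous.
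\end{proof}

\begin{prop}\label{finite}
Let $C/\F_q$ be a curve with $\ell\nmid q$, and let $F\in\pi_1(C)$ lift Frobenius. For each $m$, there are only finitely many irreducible representations $\tau:\pi_1^\ell(C)\to GL_m(\Cl)$ with $\det\tau(F)=1$.
\end{prop}
\begin{proof}
\emph{Step 1: the representations lie in finitely many families.} The group $\Gamma=\pi_1^\ell(C)$ is topologically generated by $F$ and the image of $\pi_1^\ell(C_{\overline{\F}_q})$. So it has finitely many topological generators $\gamma_1,\dots,\gamma_d$. Normalize each $\tau$ as in Lemma \ref{lattice}(2).

Let $R$ be the power series ring over $\Z_\ell$ on the entries of $d$ generic $m\times m$ matrices $Z_i$, with maximal ideal $\fm_R$. Since $1+M_m(\fm_R)$ is a pro-$\ell$ group, $\gamma_i\mapsto1+Z_i$ defines a representation over $R$ of the free pro-$\ell$ group on the $\gamma_i$. Each $\tau$ is obtained from it through the continuous homomorphism
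$$z_\tau:R\to\sO,\qquad Z_i\mapsto\tau(\gamma_i)-1.$$
Modulo $\mathfrak a=\bigcap_\tau\ker z_\tau$, this representation factors through $\Gamma$, and $F$ has determinant $1$, because both statements hold for every $\tau$.

As $R$ is Noetherian, there are finitely many minimal primes $\mathfrak p$ over $\mathfrak a$, and each $z_\tau$ factors through some $R/\mathfrak p$. Fix $D=R/\mathfrak p$ through which at least one $z_{\tau_0}$ factors. Then $D$ has characteristic zero and carries a representation $\tau_D:\Gamma\to GL_m(D)$. It suffices to show that only finitely many $\tau$ have $z_\tau$ factoring through $D$.

\emph{Step 2: the traces $t_v=\Tr\tau_D(\Frob_v)$ are algebraic over $\Q$.} By Burnside's theorem, there are $h_1,\dots,h_{m^2}\in\Gamma$ whose images under $\tau_0$ form a basis of $M_m(\Cl)$. So the determinant $\delta\in D$ of the vectors $\tau_D(h_i)\in D^{m^2}$ is nonzero.

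Apply Lemma \ref{general} to the subring $D'$ generated by $\delta$ and all the $t_v$, obtaining $s:D\to\sO_L$. Since $s(\delta)\ne0$, the representation $s\circ\tau_D$ is absolutely irreducible. By Theorem \ref{lafforgue}, each $s(t_v)$ is a root of a nonzero polynomial over $\Z$. As $s$ is injective on $D'$, so is $t_v$.

\emph{Step 3: counting.} Let $E\subset D$ be the subring of elements algebraic over $\Q_\ell$. Then $E[1/\ell]$ is a field, so $s$ embeds $E$ in $\sO_L$. Thus $E$ is a finite $\Z_\ell$-module. In particular it is compact, hence closed in $D$. By Step 2 and Chebotarev's theorem, $\Tr\tau_D$ takes all its values in $E$.

If $z_\tau$ factors through $D$, then $\Tr\tau=z_\tau|_E\circ\Tr\tau_D$. There are at most $[L:\Q_\ell]$ homomorphisms of $\Z_\ell$-algebras $E\to\Cl$, and $\tau$ is determined by its trace. This proves the proposition.
\end{proof}

\subsection{The proof}
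\begin{proof}[Proof of Theorem \ref{main}]
Keep the notation $H,P,\Sigma,N$ of Section \ref{periods}. By Lemma \ref{lattice}(1), every representation counted in the theorem has a conjugate in $\Sigma$. Let $\mathscr S$ be the set of isomorphism classes of irreducible subrepresentations of $\rho|_H$, as $\rho$ runs over the semisimple arithmetic members of $\Sigma$. By Lemma \ref{nilpotence}, these are representations of $P$.

It suffices to show that $\mathscr S$ is finite. Indeed, by Frobenius reciprocity, each irreducible summand of such a $\rho$ is a quotient of $\operatorname{Ind}_H^{\pi_1(X_{\bar k})}\tau$ for some $\tau\in\mathscr S$. Each induced representation has finitely many irreducible quotients, and $\rho$ is a sum of at most $n$ irreducibles.

\emph{Step 1: passage to a finite field.} Finite extensions of $k$ do not change which representations are arithmetic. We may therefore assume that $H=\pi_1(Y_{\bar k})$ for a finite \'etale cover $Y\to X$ over $k$, and that Theorem \ref{specialization} provides $C/\F_q$, $\sigma\in G_k$ and an identification $P=\pi_1^\ell(C_{\overline{\F}_q})$. Choose a lift $F\in\pi_1(C)$ of Frobenius, and let $\psi$ be the automorphism of $P$ given by conjugation by $F$.

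Each $\tau\in\mathscr S$ is a Jordan--H\"older factor of $\tilde\rho|_H$ for some representation $\tilde\rho$ of some $\pi_1(X_{k'})$. As $H$ is normal in $\pi_1(Y_{k'})\subset\pi_1(X_{k'})$, the group $G_{k'}$ permutes these finitely many factors. So a positive power of $\sigma$ fixes $\tau$, which means that $\tau\circ\psi^t\simeq\tau$ for some $t\ge1$.

Since $A/\fm^{N+1}$ is finite, some power $\psi^M$ with $M\ge1$ acts trivially on it. Replace $\psi$, $F$ and $\F_q$ by $\psi^M$, $F^M$ and $\F_{q^M}$. This choice does not depend on $\tau$.

\emph{Step 2: descent.} For $\tau\in\mathscr S$, let $T$ be as in Proposition \ref{descent}. Since $(T-1)^j\to0$, the series $T^a=\sum_j\binom aj(T-1)^j$ extends $a\mapsto T^a$ to a continuous homomorphism on $\Z_\ell$, and hence on $\widehat\Z$. The formula
$$\tilde\tau(gF^a)=\tau(g)T^a,\qquad g\in\pi_1(C_{\overline{\F}_q}),\ a\in\widehat\Z,$$
is continuous, and is multiplicative on the dense subgroup where $a\in\Z$. It therefore defines a representation of $\pi_1(C)$ extending $\tau$.

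The image of $\tilde\tau$ is an extension of a quotient of $\Z_\ell$ by $\tau(P)$, so $\tilde\tau$ factors through $\pi_1^\ell(C)$. It is irreducible of rank at most $n$, and $\det\tilde\tau(F)=1$. By Proposition \ref{finite} there are finitely many such $\tilde\tau$. Hence $\mathscr S$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $L$ have residue field $\F_{\ell^r}$ and ramification index $e$. The tame fundamental group is topologically finitely generated, so it has finitely many representations $\bar\rho$ into $GL_n(\F_{\ell^r})$. Every tame $\rho$ over $L$ stabilizes a lattice, so $\ch(\rho)\equiv\ch(\bar\rho)\bmod\ell^{1/e}$ for one of them. A semisimple $\rho$ remains semisimple over $\Cl$ and is determined by its trace, so Theorem \ref{main}(1) applies.
\end{proof}

\begin{thebibliography}{SGA1}
\bibitem[Che14]{chenevier} G.~Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, in Automorphic forms and Galois representations, Vol.~1, London Math. Soc. Lecture Note Ser. 414, 2014, 221--285.

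\bibitem[dJ01]{dejong} A.~J.~de Jong, \emph{A conjecture on arithmetic fundamental groups}, Israel J. Math. 121 (2001), 61--84.

\bibitem[Del80]{weil2} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem[EK12]{esnault-kerz} H.~Esnault and M.~Kerz, \emph{A finiteness theorem for Galois representations of function fields over finite fields (after Deligne)}, Acta Math. Vietnam. 37 (2012), 531--562; arXiv:1208.0128.

\bibitem[Gai07]{gaitsgory} D.~Gaitsgory, \emph{On de Jong's conjecture}, Israel J. Math. 157 (2007), 155--191.

\bibitem[KL22]{kadets-litt} B.~Kadets and D.~Litt, \emph{Level structure, arithmetic representations, and noncommutative Siegel linearization}, J. Reine Angew. Math. 788 (2022), 219--238; arXiv:2107.02213.

\bibitem[Laf02]{lafforgue} L.~Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002), 1--241.

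\bibitem[LO10]{lieblich-olsson} M.~Lieblich and M.~Olsson, \emph{Generators and relations for the \'etale fundamental group}, Pure Appl. Math. Q. 6 (2010), 209--243.

\bibitem[Lit18]{litt1} D.~Litt, \emph{Arithmetic representations of fundamental groups I}, Invent. Math. 214 (2018), 605--639; arXiv:1708.06827.

\bibitem[Lit21]{litt2} D.~Litt, \emph{Arithmetic representations of fundamental groups, II: Finiteness}, Duke Math. J. 170 (2021), 1851--1897; arXiv:1809.03524.

\bibitem[Mat86]{matsumura} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Poo14]{poonen} B.~Poonen, \emph{$p$-adic interpolation of iterates}, Bull. Lond. Math. Soc. 46 (2014), 525--527.

\bibitem[Ser65]{serre} J.-P.~Serre, \emph{Zeta and $L$ functions}, in Arithmetical algebraic geometry, Harper \& Row, 1965, 82--92.

\bibitem[SGA1]{sga1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.
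\end{thebibliography}

\end{document}
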